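\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\gb{\mathfrak{b}}
\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bW{\mathbb{W}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Divergence equations with superlinear coefficients]{On divergence form PDEs with superlinearly growing coefficients in $W^1_p$ spaces: a sharp one-sided condition}
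\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unique solvability, with estimates in unweighted $W^1_p$ spaces, for divergence form parabolic and elliptic equations with $VMO_x$ leading coefficients. The lower-order coefficients may grow superlinearly and are only measurable in time. The main hypothesis is a one-sided inequality between the potential, the divergence of the drift, and $|1-2/p|$ times an extreme eigenvalue of the symmetrized gradient of the drift. We show that the factor $|1-2/p|$, the strictness of the inequality, and the H\"older exponent we require are all optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq}
\partial_tu=Lu-\lambda u+D_if^i+f^0,\qquad
Lu=D_i(a^{ij}D_ju+\gb^iu)+b^iD_iu-cu,
\end{equation}
in the whole space, and about its elliptic counterpart. The matrix $a$ is bounded, uniformly elliptic, and has small mean oscillation in $x$. The other coefficients are unbounded, and no regularity in $t$ is assumed. We want $u$ and $Du$ to be in $\cL_p$ with respect to Lebesgue measure.

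Krylov \cite{Kr} proved unique solvability when the mean oscillations of $\gb,b,c$ over balls of a fixed radius are bounded. This confines the coefficients to linear growth. We remove that restriction and find what has to replace it. In the simplest case, $L=\Delta+b\cdot D-c$ and $p\ge2$, our main hypothesis is
\begin{equation}\label{intro}
c+\frac1p\Div b-\Big(1-\frac2p\Big)\mu^+\ge\varepsilon V-K .
\end{equation}
Here $\mu$ is the largest eigenvalue of the symmetric part of $Db$. The function $V$, which may be unbounded, dominates this symmetric part and the local H\"older seminorms of $Db$ and $c$ of some order $\alpha>1-2/p$. For $p=2$, \eqref{intro} is the usual accretivity condition. As $p\to\infty$ it becomes a condition of the type used by Bakry and \'Emery \cite{BE} for pointwise gradient bounds.

Theorem \ref{main} contains the a priori estimate and the existence theorem of \cite{Kr} as the case of constant $V$. It also allows drifts of any polynomial growth, in some cases with $c=0$. Theorem \ref{scale} lets the length scale depend on the point and admits growth like $e^{|x|^2}$. Theorem \ref{sharp} shows that the estimate becomes false if the factor $1-2/p$ is decreased (even for elliptic equations), if $\varepsilon=0$, or if $\alpha=1-2/p$.

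We mention the closest earlier results. Nondivergence equations with linearly growing drift are treated in \cite{KP}, \cite{Kr09}, and \cite{PRS}. Faster growth is allowed in \cite{MPRS}, \cite{CF}, and, for time dependent coefficients, in \cite{GLS}. There the leading coefficients are differentiable and the size of the drift is controlled by the potential: roughly, $|b|\le Nc^{1/2}$ in \cite{MPRS} and \cite{GLS}, and $|b|\le Nc$ in \cite{CF}. Those papers estimate second derivatives, so their conclusions are not contained in ours. More recent work on unbounded lower-order coefficients, such as \cite{KRW} and \cite{Kr23}, concerns local singularities rather than growth. We have not found a condition like \eqref{intro} in the literature.

Cut-off functions moving with the drift come from \cite{KP}, \cite{Kr09}, \cite{Kr}; for related skewed cylinders see \cite{Ya}. Lagrangian coordinates are a familiar tool for transport-diffusion equations \cite{Da}, and a length scale adapted to the potential is used in \cite{Sh}. For half-order time derivatives in $\cL_p$-theory see \cite{JK}. The new step is to follow each cut-off function until $\int V\,dt$ reaches a \emph{large} value $M$, and to measure the solution in the trace space $B^{1-2/p}_{p,p}$. The left-hand side of \eqref{intro} is the rate at which transport and potential damp this norm. The diffusion increases the norm only by a factor independent of $M$, although in the moving frame its ellipticity ratio is exponential in $M$.

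Section \ref{s2} fixes the notation and Section \ref{s3} states the results. Section \ref{s4} deals with equations with small lower-order terms. The a priori estimate is proved in Section \ref{s5}, solvability in Section \ref{s6}, and optimality in Section \ref{s7}.

\section{Setting of the problem}\label{s2}

Throughout, $1<p<\infty$, $p'=p/(p-1)$, and
$$
s=1-2/p,\qquad\sigma=\operatorname{sign}s .
$$
We write $B_\rho(x)$ for balls, $B_\rho=B_\rho(0)$, and $\|\cdot\|_p$ for the norm of $\cL_p=\cL_p(\bR^d)$. For a number $k>0$ put
$$
|u|_{1,k}=\|Du\|_p+k\|u\|_p,\qquad
|F|_{-1,k}=\inf\{\|f\|_p+k^{-1}\|f^0\|_p:F=\Div f+f^0\}.
$$
Let $|\cdot|_{s,k}$ be the norm of the real interpolation space
$$
\cT_p=(W^{-1}_p,W^1_p)_{1-1/p,p}=B^s_{p,p}
$$
built from these two norms. We omit $k$ when $k=1$. Then $|u|_{j,k}=k^{j-d/p}|u(\cdot/k)|_j$ for $j=-1,s,1$.

The following facts can be found in \cite{BL}, \cite{Tr}. We have $\cT_2=\cL_2$, $\cT_p^*=\cT_{p'}$, and $\cT_p=(\cL_p,W^1_p)_{s,p}$ for $p>2$. The spaces $\cT_p$ form a complex interpolation scale in $p$. Functions of class $C^\alpha$ with $\alpha>|s|$ are multipliers in $\cT_p$.

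Fix $T\in(-\infty,\infty]$ and let $\bL_p(T)=\cL_p((-\infty,T)\times\bR^d)$. Given a function $\omega\ge1$ of class $C^1(\bR^{d+1})$, put
\begin{gather*}
\|u\|_{1,\omega}=\|Du\|_{\bL_p(T)}+\|\omega u\|_{\bL_p(T)},\\
\|F\|_{-1,\omega}=\inf\{\|f\|_{\bL_p(T)}+\|f^0/\omega\|_{\bL_p(T)}:F=\Div f+f^0\},
\end{gather*}
and define $\|\cdot\|_{s,\omega}$ by the same interpolation. The corresponding spaces are denoted by $\bW^j_{p,\omega}(T)$, and $\omega$ is omitted when $\omega\equiv1$. The dual of $\bW^j_{p,\omega}(T)$ is $\bW^{-j}_{p',\omega}(T)$. For constant $\omega$ the middle space is $\cL_p((-\infty,T),\cT_p)$.

A function $V\ge1$ will be given together with the coefficients.

\begin{definition}\label{def}
A \emph{solution} of \eqref{eq} is a function $u\in\bW^1_{p,\omega}(T)$ such that $V^{1/p}u\in\bW^s_{p,\omega}(T)$ and \eqref{eq} holds in the sense of distributions for $t<T$. Unless $\omega$ is specified, $\omega\equiv1$.
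\end{definition}

If $\omega\equiv1$ and $V$, $DV$ are bounded, the requirement on $V^{1/p}u$ holds automatically. In general it is needed for uniqueness; see Remark \ref{nonuniq}.

\section{Main results}\label{s3}

All coefficients are real Borel functions on $\bR^{d+1}$. We write $a\in\cA(\delta,\gamma,\rho_0)$ if $a^{ij}\xi^i\xi^j\ge\delta|\xi|^2$, $|a^{ij}|\le\delta^{-1}$, and for all $r\in\bR$ and $\rho\in(0,\rho_0]$
$$
\rho^{-2d-2}\int_r^{r+\rho^2}\sup_x\int_{B_\rho(x)}\int_{B_\rho(x)}|a^{ij}_t(y)-a^{ij}_t(z)|\,dy\,dz\,dt\le\gamma .
$$
This is the condition used in \cite{Kr}. Fix $\delta,\rho_0\in(0,1]$, $K\ge1$, and
$$
\varepsilon\in(0,1/2],\qquad\alpha\in(|s|,1].
$$
The number $\gamma\in(0,1]$ will be chosen in the theorems.

\begin{assumption}\label{A1}
(i) $a\in\cA(\delta,\gamma,\rho_0)$.

(ii) We have $\gb=\bar\gb+\tilde\gb$, $b=\bar b+\tilde b$, $c=\bar c+\tilde c$, and a Borel function $V\ge1$ is given. The functions $\bar\gb,\bar b,V$ are continuously differentiable in $x$. For every $R$ the function
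$$
H_R(t)=\sup_{B_R}\big(|\bar\gb_t|+|\bar b_t|+|D\bar\gb_t|+|D\bar b_t|+|\bar c_t|+V_t\big)
$$
is in $\cL_{p',\rm loc}(\bR)$.

(iii) With $\beta=\bar\gb+\bar b$, the integral $\int V_t(x_t)\,dt$ diverges at both ends of every maximal solution of $\dot x_t=-\beta_t(x_t)$.
\end{assumption}

Let $S$ be the symmetric part of $D\beta$, $|S|$ its operator norm, and $\mu$ the largest eigenvalue of $\sigma S$. Put
\begin{gather*}
q=\bar c-\Div\bar\gb,\qquad m=q+\frac1p\Div\beta=\bar c+\frac1p\Div\bar b-\frac1{p'}\Div\bar\gb,\\
\Gamma=(D\bar\gb,D\bar b,\bar c),\qquad
E_t(u,w)=\int_{\bR^d}\big(|\tilde\gb_t||u||Dw|+|\tilde b_t||Du||w|+|\tilde c_t||u||w|\big)\,dx .
\end{gather*}

\begin{assumption}\label{A2}
For all values of the arguments, $|x-y|\le1$, and $u,w\in C_0^\infty(\bR^d)$,
\begin{gather}
|S|\le V,\qquad|DV|\le KV,\qquad|\Gamma_t(x)-\Gamma_t(y)|\le KV_t(x)|x-y|^\alpha,\label{reg}\\
m-|s|\,\mu^+\ge\varepsilon V-K,\label{one}\\
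E_t(u,w)\le\gamma\big(\|Du\|_p+K\|u\|_p\big)\big(\|Dw\|_{p'}+K\|w\|_{p'}\big).\label{rough}
\end{gather}
\end{assumption}

\begin{theorem}\label{main}
There are $\gamma$ and $N$ depending only on $d,\delta,p,\varepsilon,\alpha$, and $\lambda_0$ depending also on $\rho_0,K$, with the following property. Under Assumptions \ref{A1} and \ref{A2}, for any $\lambda\ge\lambda_0$ and $f^0,\dots,f^d\in\bL_p(T)$, equation \eqref{eq} has a unique solution, and
\begin{equation}\label{est}
\lambda^{1/2}\|u\|_{\bL_p(T)}+\|Du\|_{\bL_p(T)}\le N\Big(\sum_{i=1}^d\|f^i\|_{\bL_p(T)}+\lambda^{-1/2}\|f^0\|_{\bL_p(T)}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Suppose the hypotheses of \cite[Theorem 3.1]{Kr} hold, and let the barred coefficients be mollifications at scale $\rho_1/2$, with $\rho_1$ from \cite{Kr}. Then $\bar c\ge0$, and the first and second derivatives of $\bar\gb,\bar b,\bar c$ are bounded. The remainders are uniformly locally summable to the power used in \cite{Kr}, and \eqref{rough} follows from \cite[Lemma 5.3]{Kr}, applied with $p$ and $p'$, and a partition of unity. So our assumptions hold with constant $V$, $\varepsilon=1/2$, $\alpha=1$. We recover Theorems 3.1 and 3.3 of \cite{Kr} with the same dependence of the constants. Initial data in $\cT_p$ are handled as in Theorems 3.2 and 3.5 there, by taking $L=\Delta$ and $V=1$ before the initial time.
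\end{remark}

\begin{remark}\label{complete}
When $|S|\le V$, Assumption \ref{A1} (iii) is automatic if $\beta$ is independent of $t$. Indeed, then $\frac d{dt}|\beta(x_t)|$ is at most $V(x_t)|\beta(x_t)|$ in absolute value. It also holds if $|x\cdot\beta_t(x)|\le(1+|x|^2)(h(t)+NV_t(x))$ with $h$ locally integrable, in particular if $V$ is bounded.
\end{remark}

In the next theorem $\lambda$ is included in $c$, and $\omega$ takes the place of $\lambda^{1/2}$. Put $\varpi=(\partial_t-\beta\cdot D)\log\omega$.

\begin{theorem}\label{scale}
There are $\gamma$ and $N$ depending only on $d,\delta,p,\varepsilon,\alpha$ with the following property. Let Assumption \ref{A1} hold, and let $\omega\in C^1(\bR^{d+1})$ be such that
\begin{gather}
\omega\ge1/(\gamma\rho_0),\qquad\max(\omega^2,|S|,|\varpi|)\le V,\label{w1}\\
|D\omega|\le\gamma\omega^2,\qquad|DV|\le\gamma\omega V,\label{w2}\\
|\Gamma_t(x)-\Gamma_t(y)|\le\gamma V_t(x)\big(\omega_t(x)|x-y|\big)^\alpha\quad\text{if }\omega_t(x)|x-y|\le1,\label{w3}\\
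m-|s|\max(\mu,\sigma\varpi)\ge\varepsilon V,\label{w4}\\
E_t(u,w)\le\gamma\big(\|Du\|_p+\|\omega_tu\|_p\big)\big(\|Dw\|_{p'}+\|\omega_tw\|_{p'}\big).\label{w5}
\end{gather}
Then for any $F\in\bW^{-1}_{p,\omega}(T)$ the equation $\partial_tu=Lu+F$ has a unique solution, and $\|u\|_{1,\omega}\le N\|F\|_{-1,\omega}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{scale} with $\omega=\lambda^{1/2}$ and with $\bar c+\lambda$, $V+\lambda$ in place of $\bar c$, $V$. Conditions \eqref{w1}--\eqref{w5} hold for large $\lambda$; for \eqref{w4} it suffices that $\lambda\ge2K$. The class of solutions is unchanged, since $((V+\lambda)/V)^{\pm1/p}$ are bounded together with their gradients.
\end{proof}

\begin{theorem}\label{ell}
If the coefficients, $V$, and $\omega$ are independent of $t$, then Theorems \ref{main} and \ref{scale} hold for the equations $Lu-\lambda u+D_if^i+f^0=0$ and $Lu+F=0$, respectively, with all spaces and norms taken over $\bR^d$.
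\end{theorem}

\begin{remark}
Here are two examples with $\gb=0$. If $b=(1+|x|^2)^{n/2}x$, $n>0$, and $c=0$, then Theorem \ref{main} applies with $V=N(1+|x|^2)^{n/2}$ for all $p<2+(n+d)/(n+1)$.

If $b=-xe^{|x|^2}$, $c=\kappa|x|^2e^{|x|^2}+\lambda$, $p\ge2$, and $\kappa>2/p$, then Theorem \ref{scale} applies with $\omega=\Lambda(1+|x|^2)^{1/2}$ and $V=N(\lambda+(1+|x|^2)e^{|x|^2})$. One takes first $\Lambda$ and then $\lambda$ large.
\end{remark}

\begin{remark}\label{nonuniq}
Let $d=1$, $p=2$, $a=1$, $\gb=0$, $\lambda\ge1$, and
$$
u=(1+x^2)^{-1/2},\qquad b=4\lambda(x+x^3),\qquad c=u''/u-4\lambda x^2-\lambda .
$$
Then $Lu=\lambda u$ and $u\in W^1_2$. Assumption \ref{A2} holds with $V=b'$, $\varepsilon=1/6$, and $K$ independent of $\lambda$. Thus uniqueness may fail without the requirement on $V^{1/p}u$ in Definition \ref{def}.
\end{remark}

In the last theorem $a$ is the identity matrix and $\gb=\tilde b=\tilde c=0$. We say that \eqref{est} \emph{fails} for $L$ if, for all $\lambda,N>0$, it is violated by some solution with some $T$ and $f^j$.

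\begin{theorem}\label{sharp}
{\rm(i)} Let $A$ be a symmetric matrix, $\mu_A$ the largest eigenvalue of $\sigma A$, and $\kappa+\tr A/p<|s|\mu_A^+$. Then there is a smooth function $\ell(t)\ge0$ such that \eqref{est} fails for $L=\Delta+\ell(t)(Ax\cdot D-\kappa)$.

{\rm(ii)} Let $p\ne2$, $d\ge2$. Then \eqref{est} fails for an operator satisfying Assumptions \ref{A1} and \ref{A2} with $\varepsilon=0$, $\alpha=1$, and $V=1+|S|$.

{\rm(iii)} Let $p\ne2$. Then \eqref{est} fails for an operator satisfying these assumptions with $\varepsilon=1/4$ and $\alpha=|s|$.

{\rm(iv)} Let $d\ge2$ and $0\le\vartheta<|s|$. There are $\varepsilon,K>0$ such that, for any $\lambda,N>0$, the elliptic version of \eqref{est} is false for some time independent operator satisfying these assumptions with $\alpha=1$ and with $\vartheta$ in place of $|s|$ in \eqref{one}.
\end{theorem}

If the opposite strict inequality holds in (i), then Theorem \ref{main} applies for every smooth $\ell\ge0$, with $V=1+|A|\ell$. We do not decide the case of equality for this particular family.

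\section{Equations with small lower-order terms}\label{s4}

Let $\cW_p(r,t)$ be the space of $w\in\cL_p((r,t),W^1_p)$ with $\partial_tw\in\cL_p((r,t),W^{-1}_p)$. It is embedded in $C([r,t],\cT_p)$, and $\cT_p$ is its space of traces. Norms such as $\|\cdot\|_{\cL_pW^1_p}$ and $\|\cdot\|_{\cL_1\cT_p}$ are taken over the time interval under discussion.

We use the following consequence of \cite[Theorem 4.4 and Remark 2.4]{Kr07}. There is $\gamma=\gamma(d,\delta,p)$ such that, if $a\in\cA(\delta,\gamma,1)$ and $0<t-r\le T_1$, then for any $w_r\in\cT_p$ the equation $\partial_tw=\Div(aDw)+F$ has a unique solution in $\cW_p(r,t)$, and
\begin{equation}\label{mr}
\|w\|_{\cW_p}+\sup_{[r,t]}|w|_s\le C(d,\delta,p,T_1)\big(|w_r|_s+\|F\|_{\cL_pW^{-1}_p}\big).
\end{equation}
Bounded lower-order terms may be added at the cost of changing $C$. The solution does not depend on $p$ (see \cite[Theorem 3.4]{Kr}). For $F=0$ we write $w_t=U(t,r)w_r$.

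The point of the first lemma is that its bound does not depend on $\delta$.

\begin{lemma}\label{L1}
Given $\delta$ and $T_1$, there is $\gamma_1>0$ such that, for $a\in\cA(\delta,\gamma_1,1/\gamma_1)$ and $0<t-r\le T_1$, the norm of $U(t,r)$ in $\cT_p$ is at most $N(d,p)$.
\end{lemma}

\begin{proof}
For $p=2$ this is the energy inequality, and the case $p<2$ follows from the case $p>2$ by duality. Let $p>2$ and $r=0$, and fix $t$. Constants $C$ depend only on $d,\delta,p,T_1$.

Let $\bar a$ be the mollification of $a$ in $x$ at scale $l\sqrt t$, where $l\ge1$, and let $\bar U$ correspond to $\bar a$. Then $\bar a\in\cA(\delta,\gamma_1,1/\gamma_1)$ and $|D\bar a|\le C/(l\sqrt t)$. The operator $\bar U(t,0)$ is a contraction in $\cL_p$. Differentiate the equation for $\bar w_\tau=\bar U(\tau,0)\phi$ in $x^i$, multiply by $|D_i\bar w|^{p-2}D_i\bar w$, and use Young's inequality. This gives
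$$
\frac d{d\tau}\sum_i\|D_i\bar w_\tau\|_p^p\le\frac C{l^2t}\sum_i\|D_i\bar w_\tau\|_p^p .
$$
Fix $l$ so that $C\le l^2$ here. Then the norm of $\bar U(t,0)$ in $W^1_p$, and hence in $\cT_p$, is at most $N(d,p)$.

Let $P=\bar U(t,0)-U(t,0)$. By \eqref{mr} with exponent $2p$, its norm in $\cT_{2p}$ is at most $C$ when $\gamma_1$ is small. By complex interpolation it remains to show that its norm in $\cL_2$ tends to zero with $\gamma_1$.

We rescale so that $t=1$. With $z_\tau=U(1,\tau)^*\psi$,
$$
(P\phi,\psi)=\int_0^1\big((a-\bar a)D\bar w_\tau,Dz_\tau\big)\,d\tau .
$$
By the higher integrability of gradients \cite{GS}, there is $\nu=\nu(d,\delta)>2$ such that for each unit cube $Q$
\begin{align*}
\|Dz\|_{\cL_\nu((0,1/2)\times Q)}&\le C\|z\|_{\cL_2((0,1)\times3Q)},\\
\|D\bar w\|_{\cL_\nu((1/2,1)\times Q)}&\le C\|\bar w\|_{\cL_2((0,1)\times3Q)} .
\end{align*}
Apply H\"older's inequality on each half of $(0,1)\times Q$, sum over a lattice of cubes, and use the energy estimates for $\bar w$ and $z$. Since $a-\bar a$ is bounded, we get
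$$
|(P\phi,\psi)|\le C\sup_Q\Big(\int_0^1\!\!\int_Q|a-\bar a|\,dx\,d\tau\Big)^{1/2-1/\nu}\|\phi\|_2\|\psi\|_2 .
$$
For small $\gamma_1$ the double integral is at most $C\gamma_1$, by the oscillation condition with $\rho=l+\sqrt d$.
\end{proof}

Below we use test functions $\phi_t(x)$ that have compact support, are uniformly Lipschitz in $x$, and satisfy $|\partial_t\phi_t|\le H(t)$ with $H$ integrable. The product rule for $(w_t,\phi_t)$ is valid if, locally in $x$, we have $\partial_tw\in\cL_1W^{-1}_p$ and $\int H|w_t|_1\,dt<\infty$. To see this, mollify $w$ in $x$ and use dominated convergence. This justifies all our changes of variables and multiplications by moving cut-off functions.

In the next lemma $\beta$ and $q$ are arbitrary functions.

\begin{lemma}\label{L2}
Given $\delta,T_1,\Lambda$, there are $\gamma_2$ and $C$, depending only on these and $d,p,\alpha$, with the following property. Let $t_1\le T_1$, $\gamma\le\gamma_2$, $a\in\cA(\delta,\gamma,1/\gamma)$, and
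$$
\|\beta_t\|_{C^{1+\alpha}}+\|q_t\|_{C^\alpha}\le\ell(t),\qquad\int_0^{t_1}\ell\,dt\le\gamma,\qquad\ell\in\cL_{2/(1+\alpha)}(0,t_1).
$$
Let $\kappa(t)$ be integrable, and let $Q_t=\int_0^t\kappa$ satisfy $Q_t-Q_r\ge-\Lambda$ for $r\le t$. Suppose that $w\in\cL_pW^1_p$, $\int(\ell+|\kappa|)|w_t|_1\,dt<\infty$, and on $(0,t_1)$
$$
\partial_tw=\Div(aDw)+\beta\cdot Dw-(\kappa+q)w+F+h .
$$
Then, with $\cD=\|F\|_{\cL_pW^{-1}_p}+\|h\|_{\cL_1\cT_p}$ and $N=N(d,p)$,
\begin{gather}
\|w\|_{\cL_pW^1_p}+\sup_t|w_t|_s\le C(|w_0|_s+\cD),\label{m1}\\
|w_t|_s\le(Ne^{-Q_t}+C\gamma)|w_0|_s+C\cD .\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1.} Assume in addition that $\int\sup_x|D^2\beta_t|\,dt<\infty$; no estimate will depend on this number. Put $\mathcal Bw=\beta\cdot Dw$ if $p\ge2$ and $\mathcal Bw=\Div(\beta w)$ if $p<2$. We claim that the Cauchy problem for
\begin{equation}\label{st1}
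\partial_tw=\Div(aDw)+\mathcal Bw+F
\end{equation}
on any $(r,t)\subset(0,t_1)$ is uniquely solvable, that its solution satisfies \eqref{m1} on this interval, and that $|w_t|_s\le N|w_r|_s$ if $F=0$.

Let $\Phi_t$ be the flow of $\dot x=-\beta_t(x)$ with $\Phi_0(x)=x$, and let $J=\det D\Phi$. Then $|D\Phi-I|+\int|\partial_tJ|\,dt\le N\gamma$, and $DJ$ is bounded. For $W=w\circ\Phi$ and $F'=J\,(F\circ\Phi)$, equation \eqref{st1} becomes
\begin{align*}
J\partial_tW&=\Div(a'DW)+F'&&\text{if }p\ge2,\\
\partial_t(JW)&=\Div(a'DW)+F'&&\text{if }p<2,
\end{align*}
where $a'=J(D\Phi)^{-1}(a\circ\Phi)((D\Phi)^{-1})^*$. We understand \eqref{st1} in this form. Both $a'$ and $a'/J$ are in $\cA(\delta/2,C\gamma,1/(C\gamma))$. Since $J$ is Lipschitz in $x$, these are equations with bounded lower-order terms for $W$ and $JW$, respectively. So they are uniquely solvable in $\cW_p$. For $p=2$ the claimed estimates follow from the energy identity.

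Let $p>2$. Composition with $\Phi^{\pm1}$ is bounded by $N$ in $\cL_p$, $W^1_p$, and $\cT_p$, and $|F'|_{-1}\le N|F|_{-1}$. So it suffices to estimate $W$. Put
$$
\cH_p=H^{1/2}_p(\bR,\cL_p)\cap\cL_p(\bR,W^1_p).
$$
By the Marcinkiewicz multiplier theorem, $\cW_p(\bR)\subset\cH_p$ and $(\partial_t-\Delta+1)^{-1}$ is bounded from $\cH_{p'}^*$ to $\cH_p$. Since $p>2$, the space $\cH_p$ is embedded in $C_b(\bR,\cT_p)$; see \cite{MV}.

Since $p'<2$, indicators of half-lines are multipliers in $H^{1/2}_{p'}(\bR)$ by \cite{St}. By Minkowski's inequality, so are functions of bounded variation. Apply this for each $x$ to $j=(J-1)I_{(r,t)}$. We find that $F_j=-j\partial_tW$ satisfies
\begin{equation}\label{Fj}
\|F_j\|_{\cH_{p'}^*}\le N\gamma\|\tilde W\|_{\cH_p}
\end{equation}
for any extension $\tilde W\in\cW_p(\bR)$ of $W$.

Now $W=W^0+Z_1+Z_2$, where
\begin{itemize}
\item $W^0$ solves the same Cauchy problem with $\partial_t$ in place of $J\partial_t$;
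\item $Z_1=(\partial_t-\Delta+1)^{-1}F_j$, which vanishes before time $r$;
\item $Z_2$ vanishes at time $r$ and $\partial_tZ_2=\Div(a'DZ_2)+\Div((a'-I)DZ_1)+Z_1$.
\end{itemize}
We solve for $W^0$ and $Z_2$ on $(r,r+T_1)$ and extend them boundedly to $\cW_p(\bR)$. By \eqref{mr} this gives an extension with
$$
\|\tilde W\|_{\cH_p}\le C\big(|W_r|_s+\|F'\|_{\cL_pW^{-1}_p}+\|F_j\|_{\cH_{p'}^*}\big).
$$
For small $\gamma$, this and \eqref{Fj} bound the norm of $F_j$ by $C\gamma(|W_r|_s+\|F'\|_{\cL_pW^{-1}_p})$. The same bound then holds for $W-W^0$ in $\cL_pW^1_p$ and in $C([r,t],\cT_p)$. The claim follows from \eqref{mr} and Lemma \ref{L1}, applied to $W^0$.

Let $p<2$. After time reversal, the equation $-\partial_tz=\Div(a^*Dz)-\beta\cdot Dz+F^*$ is of the type just treated, with exponent $p'$. Integration by parts for $JW\in\cW_p$ and $z\circ\Phi\in\cW_{p'}$ gives
$$
(w_t,z_t)+\int_r^t(w,F^*)\,d\tau=(w_r,z_r)+\int_r^t(F,z)\,d\tau .
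$$
The claim follows by duality.

\emph{Step 2.} Add $-\kappa w+h$ to the right-hand side of \eqref{st1}, and multiply the equation by $e^{Q_t}$. The contributions of $w_0$ and $h$ are estimated by Step 1, Duhamel's formula, and Minkowski's inequality, since $e^{Q_r-Q_t}\le e^\Lambda$. In particular, $w_0$ contributes at most $Ne^{-Q_t}|w_0|_s$ to $|w_t|_s$.

The contribution $w^F$ of $F$ satisfies, for all $t$,
$$
|e^{Q_t}w^F_t|_s^p+\int_0^t|e^{Q_r}w^F_r|_1^p\,dr\le C\int_0^t|e^{Q_r}F_r|_{-1}^p\,dr .
$$
This bounds $|w^F_t|_s$. The inequality between the integrals persists if we insert any nonnegative nonincreasing weight. We use the weight $\sup_{\tau\ge r}e^{-pQ_\tau}$, which is within the factor $e^{p\Lambda}$ of $e^{-pQ_r}$. Thus \eqref{m1} and \eqref{m2} hold for this equation.

\emph{Step 3.} In the general case let $\beta^\natural_t$ be the mollification of $\beta_t$ with an even kernel at scale $(\gamma/(1+\ell(t)))^{1/(1+\alpha)}$. Then
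$$
|\beta-\beta^\natural|\le N\gamma,\qquad|D^2\beta^\natural|\le C(\gamma)(1+\ell)^{2/(1+\alpha)},
$$
so Steps 1 and 2 apply to $\beta^\natural$. Include $(\beta-\beta^\natural)\cdot Dw$ in $F$. Include $-qw$ in $h$, and also $-w\Div\beta^\natural$ if $p<2$. The new $\cD$ is finite by our assumptions on $w$. By uniqueness $w$ is the solution from Step 2, so the left-hand side of \eqref{m1} is finite. As $\alpha>|s|$, the new $\cD$ exceeds the old one by at most $C\gamma$ times that left-hand side. For small $\gamma$ we obtain \eqref{m1}, and then \eqref{m2}.
\end{proof}

\section{The a priori estimate}\label{s5}

Put $\bar Lu=\Div(aDu)+\beta\cdot Du-qu$. This is $L$ with the barred coefficients. Observe that $1\le2/(1+\alpha)<p'$, because $\alpha>|s|$.

\begin{theorem}\label{apr}
There are $\gamma$ and $N$ depending only on $d,\delta,p,\varepsilon,\alpha$ with the following property. Let \eqref{w1}--\eqref{w4} and Assumption \ref{A1} hold, except that $H_R$ is only required to be in $\cL_{2/(1+\alpha),\rm loc}$. Suppose that $u\in\bW^1_{p,\omega}(T)$, $V^{1/p}u\in\bW^s_{p,\omega}(T)$, the functions $H_R(t)\|u_t\|_{W^1_p(B_R)}$ are locally integrable, and
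$$
\partial_tu=\bar Lu+F+V^{1/p'}g .
$$
Then $\|u\|_{1,\omega}+\|V^{1/p}u\|_{s,\omega}\le N(\|F\|_{-1,\omega}+\|g\|_{s,\omega})$.
\end{theorem}

We begin with a localization lemma.

\begin{lemma}\label{L3}
Let $\nu_t$ be measures on a parameter space, $k_z(t)$ positive numbers, and $\zeta_z(t,x)$ functions, all measurable in their arguments, with $|\zeta_z|\le N_0$ and $|D\zeta_z|\le N_0\omega$. Suppose that for each $(t,x)$ the set of $z$ with $x\in\supp\zeta_z(t,\cdot)$ has $\nu_t$-measure at most $N_0$, and that $k_z(t)/\omega_t(x)\in[1/2,2]$ for such $z$. Then for $j=-1,s,1$
$$
\int_{-\infty}^T\int|\zeta_zu_t|^p_{j,k_z(t)}\,\nu_t(dz)\,dt\le N(d,p,N_0)\|u\|^p_{j,\omega}.
$$
If also $n:=\int\zeta_z^2\,\nu_t(dz)\ge1/N_0$, then the reverse inequality holds with a constant of the same kind.
\end{lemma}

\begin{proof}
For $j=\pm1$ the map $u\mapsto(\zeta_zu)$ is bounded, by the Leibniz rule and Fubini's theorem. Its left inverse $(v_z)\mapsto n^{-1}\int\zeta_zv_z\,\nu_t(dz)$ is bounded by H\"older's inequality, since $|Dn|\le N\omega$. Real interpolation with second index $p$ commutes with taking $\cL_p$-norms in $(t,z)$. This gives the case $j=s$.
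\end{proof}

Take parameters $M,R\ge1$. In the rest of this section $N$ depends only on $d,\delta,p,\varepsilon,\alpha$, while $C$ may also depend on $M$, and $C_R$ on $M$ and $R$. We take $\gamma$ as small as needed in terms of $M$ and $R$.

For $z=(t_0,x_0)$ with $t_0<T$, let $\Phi_t$ be the flow of $\dot x=-\beta_t(x)$ starting at time $t_0$. Put $x_t=\Phi_t(x_0)$ and
\begin{gather*}
V_z(t)=V_t(x_t),\qquad k_z(t)=\omega_t(x_t),\qquad\theta_z(t)=\int_{t_0}^tV_z(r)\,dr,\\
I_z=\{t\in[t_0,T):\theta_z(t)\le M\},\qquad\rho_z=R/\omega(z).
\end{gather*}
By Assumption \ref{A1} (iii), $x_t$ exists until $\theta_z$ reaches $M$. By \eqref{w1}, $e^{-M}\le k_z/\omega(z)\le e^M$ on $I_z$. Therefore \eqref{w2} gives, for small $\gamma$,
\begin{equation}\label{comp}
\frac{V_t(x)}{V_z(t)},\ \frac{\omega_t(x)}{k_z(t)}\in\Big[\frac12,2\Big]\qquad\text{if }t\in I_z,\ |x-x_t|\le3e^{4M}\rho_z .
\end{equation}
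Since $|S|\le V$, Gronwall's inequality shows that $\Phi_t$ is defined on $B_{\rho_z}(x_0)$ for $t\in I_z$ and changes distances there by a factor between $e^{-2M}$ and $e^{2M}$.

Fix $\psi\in C_0^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$. Put
$$
\zeta_z(t,\Phi_t(y))=\psi\big((y-x_0)/\rho_z\big),\qquad t\in I_z,\ y\in B_{\rho_z}(x_0),
$$
and $\zeta_z=0$ elsewhere. For $t\in I_z$,
\begin{equation}\label{zeta}
(\partial_t-\beta\cdot D)\zeta_z=0,\qquad|D\zeta_z|\le CR^{-1}\omega .
\end{equation}
We take $R$ larger than this $C$. Finally, put $v^z=\zeta_zu$ and
$$
\cD_z^p=\int_{I_z}\Big(|\zeta_zF_t|^p_{-1,k_z(t)}+|\zeta_zg_t|^p_{s,k_z(t)}+R^{-p}\int_{\supp\zeta_z(t,\cdot)}(|Du|^p+|\omega u|^p)\,dx\Big)dt .
$$

\begin{lemma}\label{L4}
For small $\gamma$ and $t\in I_z$,
\begin{gather}
\int_{I_z}|v^z_r|^p_{1,k_z(r)}\,dr\le C\big(|v^z_{t_0}|^p_{s,\omega(z)}+\cD_z^p\big),\label{t1}\\
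|v^z_t|_{s,k_z(t)}\le Ne^{-\varepsilon\theta_z(t)}|v^z_{t_0}|_{s,\omega(z)}+C\cD_z .\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
Both inequalities are invariant under translations and parabolic dilations, and so are \eqref{w2}--\eqref{w4} and the second condition in \eqref{w1}. So we may assume that $z=0$, $\omega(z)=1$, and $a\in\cA(\delta,\gamma,1/\gamma)$. We drop the index $z$ from $\zeta,v,k,\theta$. Since $V_z\ge k^2\ge e^{-2M}$, the length of $I_z$ is at most $Me^{2M}$. By \eqref{zeta},
$$
\partial_tv=\bar Lv+\big[\zeta F-D\zeta\cdot aDu-\Div(u\,aD\zeta)\big]+V^{1/p'}\zeta g .
$$

Let $A_t=(D_j\beta^i_t(x_t))$, $\dot G_t=-A_tG_t$, and $G_0=I$. Then $|G_t^{\pm1}|\le e^M$. The function $w_t(y)=v_t(x_t+G_ty)$ is supported in $B_{e^{3M}R}$. Take $\chi\in C_0^\infty(B_{2e^{3M}R})$ equal to one on that ball. Then $w$ satisfies the equation of Lemma \ref{L2} with the coefficients
\begin{gather*}
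\hat a=G_t^{-1}a_t(x_t+G_ty)(G_t^{-1})^*,\qquad\kappa=q_t(x_t),\qquad\hat q=\chi\,[q_t(x_t+G_ty)-\kappa],\\
\hat\beta=\chi\,G_t^{-1}\big[\beta_t(x_t+G_ty)-\beta_t(x_t)-A_tG_ty\big].
\end{gather*}

We check the hypotheses of that lemma. Extended by the identity matrix for $t\notin I_z$, the matrix $\hat a$ is in $\cA(1/C,C\gamma,1/(C\gamma))$. By \eqref{w3} and \eqref{comp},
$$
\|\hat\beta_t\|_{C^{1+\alpha}}+\|\hat q_t\|_{C^\alpha}\le C_R\gamma V_z(t),
$$
and the integral of $V_z$ over $I_z$ is at most $M$. By \eqref{w1} and \eqref{w4}, $\kappa\ge-(d+1)V_z$, so we may take $\Lambda=(d+1)M$.

As for the free terms, the bracket gives a term $F$ of norm at most $C\cD_z$, by \eqref{zeta}. On the ball in \eqref{comp}, $(V/V_z)^{1/p'}$ is bounded by $C$ together with its gradient. So H\"older's inequality gives
$$
\int_{I_z}|V^{1/p'}\zeta g|_s\,dt\le CM^{1/p'}\Big(\int_{I_z}|\zeta g|_s^p\,dt\Big)^{1/p}\le C\cD_z .
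$$
Thus \eqref{m1} yields \eqref{t1}, and \eqref{m2} yields
\begin{equation}\label{wt}
|w_t|_s\le(Ne^{-Q_t}+C_R\gamma)|v_0|_s+C\cD_z .
\end{equation}

It remains to return to the variable $x$ without losing a constant that depends on $M$. For $p\ge2$ and any invertible matrix $B$, interpolation between $\cL_p$ and $W^1_p$ gives
$$
|w\circ B|_s\le N|\det B|^{-1/p}\max(1,|B|)^s|w|_s .
$$
For $p<2$, duality gives the same bound with $\max(1,|B^{-1}|)^{|s|}$ in place of $\max(1,|B|)^s$. Taking $B=G_t^{-1}/k(t)$, we find
$$
|v_t|_{s,k(t)}\le N(\det G_t)^{1/p}\max\big(k(t)^\sigma,|G_t^{-\sigma}|\big)^{|s|}|w_t|_s .
$$
With the integrals taken along $x_r$,
$$
\det G_t=e^{-\int_0^t\Div\beta},\qquad k(t)^\sigma=e^{\int_0^t\sigma\varpi},\qquad|G_t^{-\sigma}|\le e^{\int_0^t\mu}.
$$
Hence the factor in front of $|w_t|_s$ is at most $C$. By \eqref{w4}, its product with $e^{-Q_t}$ is at most
$$
N\exp\Big(-\int_0^t\big[m-|s|\max(\mu,\sigma\varpi)\big]dr\Big)\le Ne^{-\varepsilon\theta(t)} .
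$$
Now \eqref{t2} follows from \eqref{wt}, once $\gamma$ is so small that the remaining coefficient $C_R\gamma$ is at most $e^{-M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apr}]
We integrate over $z$ with respect to
$$
\nu(dz)=M^{-1}R^{-d}\omega^d(z)V(z)\,dt_0\,dx_0 .
$$
We claim that for every $(t,x)$ with $t<T$
\begin{gather}
\nu\{z:x\in\supp\zeta_z(t,\cdot)\}\le N,\label{o1}\\
\nu\{z:\zeta_z(t,x)=1,\ \theta_z(t)\ge M/8\}\ge1/N .\label{o2}
\end{gather}
It is essential that $N$ is independent of $M$.

Let $\xi_r$ be the trajectory with $\xi_t=x$, and let $\tau(r)=\int_r^tV_{r'}(\xi_{r'})\,dr'$. If $z$ is in the set in \eqref{o1}, then \eqref{comp} shows that $\tau(t_0)\le2M$, that $|x_0-\xi_{t_0}|\le2R/\omega_{t_0}(\xi_{t_0})$, and that $\omega(z)$ and $V(z)$ are within the factor $2$ of their values at $(t_0,\xi_{t_0})$. Integrating first in $x_0$, we bound the measure by
$$
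NM^{-1}\int_{0\le\tau(t_0)\le2M}V_{t_0}(\xi_{t_0})\,dt_0\le N .
$$

Next, by Assumption \ref{A1} (iii), $\tau$ takes all positive values. Let $\tau(t_0)\in[M/4,M/2]$, $z'=(t_0,\xi_{t_0})$, and $|x_0-\xi_{t_0}|\le\rho_{z'}/4$. By \eqref{comp} for $z'$, the point $z=(t_0,x_0)$ satisfies $M/8\le\theta_z(t)\le M$ and $|x_0-\xi_{t_0}|\le\rho_z/2$. So $z$ is in the set in \eqref{o2}. The same integration as before proves \eqref{o2}.

Put
$$
X=\|V^{1/p}u\|_{s,\omega},\qquad Y=\|u\|_{1,\omega},\qquad Z=\|F\|_{-1,\omega}+\|g\|_{s,\omega}.
$$
Both $X$ and $Y$ are finite. By \eqref{o1} and Lemma \ref{L3},
$$
\int\cD_z^p\,\nu(dz)\le N(Z^p+R^{-p}Y^p).
$$
Next, apply Lemma \ref{L3} to $V^{1/p}u$, with the parameter $x_0$, the measures $R^{-d}\omega_t^d(x_0)\,dx_0$, and the functions
$$
\psi\big((x-x_0)\omega_t(x_0)/R\big)\,\big(V_t(x_0)/V_t(x)\big)^{1/p}.
$$
This gives
$$
\int|v^z_{t_0}|^p_{s,\omega(z)}\,\nu(dz)\le NM^{-1}X^p .
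$$

By \eqref{o1} and \eqref{o2}, the reverse inequality of Lemma \ref{L3} applies to the functions $\zeta_z(V_z/V)^{1/p}I_{\theta_z\ge M/8}$. Together with \eqref{t2} it yields
\begin{align*}
X^p&\le N\int\int_{I_z\cap\{\theta_z\ge M/8\}}V_z(t)\,|v^z_t|^p_{s,k_z(t)}\,dt\,\nu(dz)\\
&\le Ne^{-\varepsilon pM/8}X^p+C(Z^p+R^{-p}Y^p).
\end{align*}
Similarly, the reverse inequality for $\zeta_z$ with $j=1$, together with \eqref{t1}, yields
$$
Y^p\le C(X^p+Z^p+R^{-p}Y^p).
$$
Choose $M$ so that $Ne^{-\varepsilon pM/8}\le1/2$. Then $X^p+Y^p\le C(Z^p+R^{-p}Y^p)$. Choose $R$ so that $CR^{-p}\le1/2$, and finally choose $\gamma$ as required above.
\end{proof}

\section{Proof of Theorems \ref{scale} and \ref{ell}}\label{s6}

\begin{proof}[Proof of Theorem \ref{scale}]
By \eqref{w5}, the operator $L-\bar L$ maps $\bW^1_{p,\omega}(T)$ into $\bW^{-1}_{p,\omega}(T)$ with norm at most $N\gamma$. Since $H_R\in\cL_{p',\rm loc}$, Theorem \ref{apr} with $g=0$ applies to any solution. For small $\gamma$ it gives the estimate and uniqueness. By the contraction principle, it suffices to prove existence for $L=\bar L$. Extending $F$ by zero, we may take $T=\infty$.

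Let $P^*=-\partial_t-\bar L^*$. The operator $\bar L^*$ has the coefficients $(a^*,-\bar b,-\bar\gb,\bar c)$ in place of $(a,\bar\gb,\bar b,\bar c)$. When we also reverse time and replace $p$ with $p'$, the quantities $\sigma,S,\varpi$ change sign, while $m$, $\mu$, and $|s|$ do not change. So, after decreasing $\gamma$, we may apply Theorem \ref{apr} with exponent $p'$ to any $w\in C_0^\infty(\bR^{d+1})$. We get
\begin{equation}\label{dual}
|(F,w)|\le N\|F\|_{-1,\omega}\big(\|F'\|_{\bW^{-1}_{p',\omega}}+\|g'\|_{\bW^{-s}_{p',\omega}}\big)
\quad\text{if }P^*w=F'+V^{1/p}g' .
\end{equation}

Thus $(F',g')\mapsto(F,w)$ is a well defined bounded functional on a subspace of $\bW^{-1}_{p',\omega}\times\bW^{-s}_{p',\omega}$. By the Hahn--Banach theorem there are $u\in\bW^1_{p,\omega}$ and $h\in\bW^s_{p,\omega}$ such that $(u,F')+(h,g')=(F,w)$ on this subspace.

First take $w=0$, $F'=-V^{1/p}g'$, and $g'=\phi I_{H_R(t)\le n}$, where $\phi\in C_0^\infty(\bR\times B_R)$ and $n$, $R$ are arbitrary. This shows that $h=V^{1/p}u$. Then take $g'=0$ and $F'=P^*w$, which is in $\bW^{-1}_{p',\omega}$ because $H_R\in\cL_{p',\rm loc}$. This shows that $\partial_tu=\bar Lu+F$.
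\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Suppose that $\bar Lu+F+V^{1/p'}g=0$ in $\bR^d$, with $u$ in the stationary version of the class of Definition \ref{def}. Take $\eta\in C_0^\infty(\bR)$ with unit $\cL_p$-norm. Apply Theorem \ref{apr} to $\eta(t/n)u(x)$ and divide by $n^{1/p}$. The additional free term $n^{-1}\eta'(t/n)u$ contributes $O(1/n)$. Letting $n\to\infty$, we obtain $\|u\|_{1,\omega}\le N(\|F\|_{-1,\omega}+\|g\|_{s,\omega})$ with norms over $\bR^d$.

The same holds for $\bar L^*$ with exponent $p'$. The preceding proof, and the deduction of Theorem \ref{main} from Theorem \ref{scale}, now apply with the variable $t$ omitted.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s7}

The examples use short pulses of drift and potential, during which the diffusion has no time to act.

\begin{lemma}\label{L5}
For $n\ge1$ let $A_n$ be a matrix and $c_n(x)$ a smooth function bounded with all its derivatives. Let $P_n(\tau)$ be the solution operator of $\partial_\tau\phi=A_nx\cdot D\phi-c_n\phi$. Suppose that, for some $\tau_n>0$, the norms of $P_n(\tau_n)$ in $\cT_p$ tend to infinity. Then there are smooth functions $\ell_n\ge0$ with support in $(n,n+1/4)$ such that \eqref{est} fails for
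$$
L=\Delta+\sum_n\ell_n(t)(A_nx\cdot D-c_n).
$$
\end{lemma}

\begin{proof}
Take Schwartz functions $\phi_n$ with $|\phi_n|_s=1$ and $|P_n(\tau_n)\phi_n|_s\to\infty$. Choose $h_n\in(0,1/4)$ so that $h_n^{1/p}|P_n(\tau)\phi_n|_1\le1$ for $\tau\le\tau_n$. Let $\ell_n$ have support in $(n,n+h_n)$ and integral $\tau_n$. Take a smooth $\eta$ with $\eta(0)=1$ and $\eta(t)=0$ for $t\le-1/4$. Given $\lambda$, put
$$
u_t=\begin{cases}
\eta(t-n)e^{(n-t)\Delta}\phi_n,&t\le n,\\
P_n\big(\int_n^t\ell_n\big)\phi_n,&n\le t\le n+h_n,\\
e^{(t-n-h_n)(\Delta-\lambda)}P_n(\tau_n)\phi_n,&t\ge n+h_n,
\end{cases}
$$
and $T=n+1$. Consider the norm of $\partial_tu-Lu+\lambda u$ in $\cL_pW^{-1}_p$. On the first interval it is bounded independently of $n$, by \eqref{mr} for the heat equation. On the second interval this expression equals $\lambda u-\Delta u$, and the norm is bounded by the choice of $h_n$. On the third it vanishes.

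On the other hand, the trace theorem on $(n+h_n,n+1)$ gives
$$
|P_n(\tau_n)\phi_n|_s\le N(d,p,\lambda)\|u\|_{\bW^1_p(T)} .
$$
Hence \eqref{est} is violated for large $n$.
\end{proof}

The adjoint of $Ax\cdot D-c$ is $-Ax\cdot D-(c+\tr A)$. Passing to the adjoint and to $p'$ preserves $\sigma A$ and $c+\tr A/p$. So in (i)--(iii) it suffices to show that the norms are unbounded when $p\ge2$. For $p>2$ we use the equivalence
\begin{equation}\label{diff}
|w|_s^p\asymp\|w\|_p^p+\sum_{i=1}^d\int_0^\infty\|w(\cdot+he_i)-w\|_p^p\,\frac{dh}{h^{1+sp}} .
\end{equation}
Below $\ell=\sum_n\ell_n$.

\emph{Proof of }(i). Take $A_n=A$, $c_n=\kappa$, $\tau_n=n$. We may assume that $A$ is diagonal. Then $P_n(\tau)\phi=e^{-\kappa\tau}\phi(e^{\tau A}x)$. For a fixed $\phi\ne0$, scaling in \eqref{diff} (or in $\cL_2$ if $p=2$) bounds its norm from below by a positive multiple of
$$
\exp\big(\tau(|s|\mu_A^+-\kappa-\tr A/p)\big).
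$$
This tends to infinity, and Lemma \ref{L5} applies.

\emph{Proof of }(ii). Let $l_k=1/(k\log^2(k+1))$, $y_1=0$, and $y_{k+1}=y_k+2l_k$. Let $\mathcal E$ be the closure of $\bigcup_k[y_k,y_k+l_k]$. Take a smooth $g\ge0$ on $\bR$, constant near infinity, whose zero set is the compact set $\mathcal E$. Put
$$
A_n=-\sigma e_2\otimes e_2,\qquad c_n=\sigma/p+g(x^1),\qquad\tau_n=n .
$$
Then $\mu^+=0$ and $m=\ell g\ge0$. The assumptions hold with $\varepsilon=0$ and $V=1+\ell=1+|S|$.

For $p>2$,
$$
P_n(\tau)\phi=e^{-\tau/p-\tau g(x^1)}\phi(x^1,e^{-\tau}x^2,x^3,\dots,x^d).
$$
Take $\phi=\phi_1(x^1)\phi_2(x^2,\dots,x^d)$ with $\phi_1=1$ on $\mathcal E$. The term with $i=1$ in \eqref{diff} equals $\|\phi_2\|_p^p$ times the one-dimensional integral for $e^{-\tau g}\phi_1$. As $\tau\to\infty$, this function tends pointwise to $I_{\mathcal E}$. Shifts by $h\in(l_k/2,l_k)$ move half of the $k$th interval into the adjacent gap. So the integral for $I_{\mathcal E}$ is at least a positive multiple of $\sum_kl_k^{1-sp}=\infty$. By Fatou's lemma the norms tend to infinity.

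\emph{Proof of }(iii). Take $A_n=0$, $\tau_n=1$, and define $c_n$ by
$$
e^{-c_n}=\frac12+\frac{2^{|s|}-1}4\sum_{j=1}^n2^{-j|s|}\cos(2^jx^1).
$$
The right-hand side lies in $[1/4,3/4]$ and is bounded in $C^{|s|}$ uniformly in $n$. So $c_n\ge1/4$, and the assumptions hold with $V=1+\ell$, $\varepsilon=1/4$, $\alpha=|s|$. Let $p>2$, and let $\phi\ne0$ be a Schwartz function whose Fourier transform is supported in $B_{1/4}$. The Littlewood--Paley description of $B^s_{p,p}$ shows that $|e^{-c_n}\phi|_s^p$ is at least a positive multiple of $n$.

\emph{Proof of }(iv). Write $x=(x',y)\in\bR^{d-1}\times\bR$. Let $A=\sigma e_1\otimes e_1$ on $\bR^{d-1}$, and choose $\kappa$ with $\vartheta<\kappa+\sigma/p<|s|$. Put $\varepsilon_0=\kappa+\sigma/p-\vartheta$.

Given $\lambda$ and $N$, use the construction of Lemma \ref{L5} and part (i) in dimension $d-1$, keeping a single pulse $\ell$ and taking $T=\infty$. It gives a function $u(t,x')$ that violates \eqref{est}, with $2N$ in place of $N$, for
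$$
L'=\Delta_{x'}+\ell(t)(Ax'\cdot D_{x'}-\kappa).
$$
This $u$ is a Schwartz function of $x'$, locally uniformly in $t$, and $\partial_tu\in\bL_p(\infty)$.

Let $\chi(x')=\chi_0(R^{-1}\log(1+|x'|^2))$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=1$ on $[0,1]$, and $\chi_0=0$ on $[2,\infty)$. Then $(1+|x'|)^j|D^j\chi|=O(1/R)$ for $j=1,2$. Put
$$
L=\Delta+\ell(y/\Lambda)\big[\chi Ax'\cdot D_{x'}-\kappa\chi-\varepsilon_0(1-\chi)\big]-\Lambda D_y,\qquad V=1+2\ell(y/\Lambda).
$$
For this operator
$$
m-\vartheta\mu^+\ge\big(\varepsilon_0-O(1/R)\big)\ell-O(1/\Lambda),
$$
where the last term depends on $R$ and $\ell$. So, if first $R$ and then $\Lambda$ is large, \eqref{reg} and the modified \eqref{one} hold with $\alpha=1$, $\varepsilon=\varepsilon_0/4$, and $K$ independent of $\lambda$ and $N$.

For $U(x',y)=u(y/\Lambda,x')$ we have
$$
LU-\lambda U=-(\partial_tu-L'u+\lambda u)+D_y(\Lambda^{-1}\partial_tu)-\ell(1-\chi)(Ax'\cdot D_{x'}u-\kappa u+\varepsilon_0u),
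$$
with the right-hand side evaluated at $t=y/\Lambda$. The substitution $t=y/\Lambda$ multiplies all $\cL_p$-norms by the same factor $\Lambda^{1/p}$. Apart from this factor, the last term tends to zero in $\cL_p$ as $R\to\infty$, and $\Lambda^{-1}\partial_tu$ tends to zero in $\cL_p$ as $\Lambda\to\infty$. Hence $U$ violates the elliptic estimate with the constant $N$. This completes the proof of Theorem \ref{sharp}.

\end{document}
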